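\documentclass[12pt,letterpaper,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Pa}{\mathrm{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Len}{\mathcal{L}}

\title{The Diameter of $\U(2^N)$ under Cliff Metrics\\ up to Polynomial Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the diameter of $\U(2^N)$ under Nielsen's cliff metrics up to a factor polynomial in $N$, uniformly in the penalty $q$. For the infinite-cliff metric it equals $2^{2N-(1+o(1))\sqrt{N\log_2N}}$. It is therefore smaller than the maximal gate complexity by a superpolynomial factor, although the two have the same exponential growth rate. For $q=2^{\lambda N}$, the diameter is asymptotic to $\pi\sqrt{q/3}$ in the whole range $0<\lambda<4$. We also find, up to a polynomial factor, the largest ratio between approximate gate complexity and geometric complexity.
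\end{abstract}

\section{Introduction}

Nielsen \cite{Nielsen} proposed to measure the complexity of a unitary operator on $N$ qubits by its distance from the identity in a right-invariant metric on $\U(2^N)$ that makes many-body directions expensive. For the cliff metrics, this geometric complexity is polynomially related to approximate gate complexity \cite{NDGD,Brown2}. The diameter of such a metric is the geometric complexity of the hardest operator. The purpose of this paper is to determine it up to a polynomial factor.

Let $\sigma_0$ be the $2\times2$ identity matrix and $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices. The \emph{generalized Pauli matrices}
\[
\tilde\sigma_I=-\sqrt{-1}\,\sigma_{i_1}\otimes\cdots\otimes\sigma_{i_N},\qquad I=(i_1,\dots,i_N)\in\{0,1,2,3\}^N,
\]
form a basis of $\mathfrak u(2^N)$, and the \emph{weight} of $\tilde\sigma_I$ counts the nonzero entries of $I$. The \emph{cliff metric} $g_q$ with \emph{penalty} $q>1$ is the right-invariant metric for which this basis is orthogonal, with squared norm $1$ in weights at most two and $q$ in all higher weights. Forbidding the higher weights altogether gives the sub-Riemannian \emph{infinite-cliff metric}. We write $d_q$, $1<q\le\infty$, for the associated distances.

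Brown \cite{Brown1} bounded the diameter of $d_q$ from below by $\min\{\sqrt q,2^N\}$, up to subexponential factors, and conjectured that the diameter of $d_\infty$ is $2^{N+o(N)}$. Fang \cite{Fang1,Fang2} refuted this by proving the lower bound $2^{4N/3-o(N)}$. He also showed that the diameter of the projective unitary group is asymptotic to $\pi\sqrt{q/3}$ for $N^2\ll q\ll(2^N/N)^{8/3}$. Liu and Zheng \cite{LZ} then found the exponential growth rate: the diameter is $2^{\min\{\lambda/2,2\}N+o(N)}$ for $q=2^{\lambda N}$, and $2^{2N+o(N)}$ for $q=\infty$. Their upper bound for $q=\infty$ is $O(N4^N)$ and comes from circuit synthesis.

We show that circuits are far from being shortest paths, and we identify the correct scale. Put
\begin{equation}\label{eq:M}
M_j:=3^j\binom Nj,\qquad \Theta_k:=\prod_{j=0}^{k-1}\frac{M_k}{M_j},
\end{equation}
so that $M_j$ is the number of generalized Pauli matrices of weight $j$. For large $N$, define
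\begin{equation}\label{eq:Lambda}
\kappa=\kappa_N:=\min\{k\ge1\mid\Theta_k\ge2^N\},\qquad \Lambda_N:=\frac{4^N}{M_\kappa}.
\end{equation}
By Lemma~\ref{lem:scale}, $\log_2M_\kappa=(1+o(1))\sqrt{N\log_2N}$.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $N_0$ with the following property. For each $N\ge N_0$ there is a set $\Omega_N\subseteq\U(2^N)$ of normalized Haar measure at least $1-\exp(-4^N/N^3)$ such that, for all $1<q\le\infty$ and all $x\in\Omega_N$,
\begin{equation}\label{eq:main}
\begin{aligned}
\min\Bigl\{\Bigl(\frac{\pi}{\sqrt3}-\frac3N\Bigr)\sqrt q,\ N^{-14}\Lambda_N\Bigr\}
&\le d_q(\Id,x)\le\diam(\U(2^N),d_q)\\
&\le\min\Bigl\{\frac{\pi}{\sqrt3}\sqrt q+\pi,\ N^{C}\Lambda_N\Bigr\}.
\end{aligned}
\end{equation}
In particular, the following hold as $N\to\infty$.
\begin{enumerate}
\item[(1)] If $\Lambda_N^2\le q\le\infty$, for example if $q=\infty$ or $q=2^{\lambda N}$ with $\lambda\ge4$, then
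\[
\diam(\U(2^N),d_q)=N^{O(1)}\Lambda_N=2^{\,2N-(1+o(1))\sqrt{N\log_2N}}.
\]
\item[(2)] If $q\to\infty$ and $q\le N^{-29}\Lambda_N^2$, for example if $q=2^{\lambda N}$ with $0<\lambda<4$, then
\[
\diam(\U(2^N),d_q)=(1+o(1))\frac{\pi}{\sqrt3}\sqrt q .
\]
\end{enumerate}
The same formulas hold for $d_q(\Id,x)$, uniformly in $x\in\Omega_N$.
\end{theorem}

Here $N^{O(1)}$ denotes a factor between $N^{-C}$ and $N^C$. We do not determine the exact power of $N$ in (1); that problem remains open.

The maximal number of two-qubit gates needed to implement a unitary operator lies between constant multiples of $4^N$ and $N4^N$ \cite{Knill}. By Theorem~\ref{thm:main}, it exceeds the maximal geometric complexity by a superpolynomial factor. Our second result shows that, for approximate synthesis, no operator has a substantially larger gap. Let $G(x,\epsilon)$ be the least number of two-qubit gates whose product is at operator-norm distance less than $\epsilon$ from $x$.

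\begin{theorem}\label{thm:gates}
There are absolute constants $C$ and $N_0$ such that, for $N\ge N_0$ and $1/N\le\epsilon\le1$,
\[
N^{-C}M_\kappa\le\sup_{x\in\U(2^N)}\frac{G(x,\epsilon)}{1+d_\infty(\Id,x)}\le N^CM_\kappa .
\]
The ratio is at least $N^{-C}M_\kappa$ at every $x\in\Omega_N$.
\end{theorem}

For comparison, the bound on $G(x,\epsilon)$ in \cite{NDGD} is cubic in the distance, with a polynomial prefactor. Theorem~\ref{thm:gates} gives a linear bound, and shows that no linear bound has a polynomial prefactor.

Brown, Freedman, Lin and Susskind \cite{BFLS} conjectured that long-distance complexity geometry stops depending on the penalties once they pass a critical value. On the basis of the growth rate, Liu and Zheng suggested the value $q=2^{4N}$ for the cliff family. Theorem~\ref{thm:main} shows that the diameter and the typical distance already saturate, up to polynomial factors, at $q=\Lambda_N^2=2^{4N-(2+o(1))\sqrt{N\log_2N}}$.

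The definition of $\kappa$ has the following meaning. The Pauli coefficients of the logarithm of a typical unitary operator have size about $2^{-N}$. A horizontal curve of polynomial length can prescribe about $M_k$ coefficients of size about $1/\Theta_k$, and no more. Hence about $4^N/M_\kappa$ such curves are necessary and sufficient.

For the lower bound we follow \cite{LZ} in projecting to a horizontal curve and comparing a covering number with the Haar measure of bi-invariant balls. We replace the truncated Dyson expansion used there by an approximation on many time scales. We then remove the accumulation of errors by random rounding, as in Maurey's empirical method \cite{Pisier} and in randomized product formulas \cite{Campbell,CHKT}. The upper bound starts from the principle behind the ball--box theorem \cite{Gromov}, that very small motions in bracket directions are cheap. The new point is to let many such motions share one tree of conjugations. It also uses Suzuki's product formulas \cite{Suzuki} and a projection argument of Kaczmarz type \cite{SV}. The bound $\pi\sqrt{q/3}+\pi$ comes from Fang's phase average \cite{Fang2}.

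Section~2 fixes notation and recalls the standard tools. Section~3 contains the covering estimates, and Section~4 constructs short curves to all points. The two theorems are deduced in Section~5.

\section{Preliminaries}

Throughout, $D=2^N$, and $N$ is larger than a suitable absolute constant. All implied constants are absolute, and $\mu$ is the normalized Haar measure on $\U(D)$.

\subsection{Matrix norms and the bi-invariant metric}

For a complex matrix $A=\sum_Ia_I\tilde\sigma_I$, put
\[
\|A\|_2:=\Bigl(\frac1D\mathrm{tr}(A^\dagger A)\Bigr)^{1/2}=\Bigl(\sum_I|a_I|^2\Bigr)^{1/2},\qquad \|A\|_\Pa:=\sum_I|a_I|.
\]
Then $\|A\|_2\le\|A\|_\op\le\|A\|_\Pa$ and $\|A\|_\op\le\sqrt D\|A\|_2$. A product of generalized Pauli matrices is another one times a phase. Hence $\|\cdot\|_\Pa$ is submultiplicative, and $\|\Id\|_\Pa=1$. We often use the telescoping inequality
\[
\|x_1\cdots x_n-y_1\cdots y_n\|_\op\le\sum_j\|x_j-y_j\|_\op,
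\]
valid for matrices of operator norm at most one.

The norm $\|\cdot\|_2$ defines a bi-invariant metric on $\U(D)$, with distance $d_1$ and open balls $B_1(x,r)$. The number $d_1(x,y)$ is the root mean square of the eigenangles of $x^{-1}y$, taken in $(-\pi,\pi]$. Thus
\begin{equation}\label{eq:compare}
d_1(x,y)\le\frac\pi2\|x-y\|_2,\qquad d_1(e^X,e^Y)\le\|X-Y\|_2\quad(X,Y\in\mathfrak u(D)).
\end{equation}
The second inequality holds because the differential of the exponential map at $X$ is $Z\mapsto\int_0^1e^{tX}Ze^{(1-t)X}\,\mathrm dt$. Let $\mathcal Z$ be the group of scalar unitary matrices.

\begin{lemma}\label{lem:biinv}
\begin{enumerate}
\item[(1)] Every $x\in\U(D)$ can be written as $x=\omega e^H$ with $\omega\in\mathcal Z$, $H\in\mathfrak{su}(D)$ and $\|H\|_2=d_1(x,\mathcal Z)\le\pi/\sqrt3$.
\item[(2)] For all $y\in\U(D)$ and $t>0$,
\[
\mu\bigl(B_1(y,\pi/\sqrt3-4/D-t)\bigr)\le\exp(-D^2t^2/30).
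\]
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $x$, the average of $d_1(\Id,\omega x)^2$ over $\omega\in\mathcal Z$ is $\frac1{2\pi}\int_{-\pi}^\pi\theta^2\,\mathrm d\theta=\pi^2/3$. So $d_1(x,\mathcal Z)\le\pi/\sqrt3$. Write $x=\omega'e^{H'}$ with $\|H'\|_2=d_1(x,\mathcal Z)$, and let $H$ be the traceless part of $H'$. Then $x\in\mathcal Ze^H$ and $d_1(x,\mathcal Z)\le\|H\|_2\le\|H'\|_2$, which proves (1).

The same average shows that $F=d_1(y,\cdot)$ satisfies $\E F^2=\pi^2/3$ under $\mu$. By \cite[Appendix]{MM}, $\mu$ satisfies a logarithmic Sobolev inequality with constant $6/D$ for the unnormalized Hilbert--Schmidt distance. Consequently, an $l$-Lipschitz function has variance at most $6l^2/D$, and falls $t$ below its mean with probability at most $\exp(-Dt^2/(12l^2))$. By \eqref{eq:compare}, this applies to $F$ with $l^2=\pi^2/(4D)$. Hence $\E F\ge\pi/\sqrt3-4/D$, and (2) follows.
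\end{proof}

\subsection{Cliff metrics}

Let $\mathfrak g_j\subseteq\mathfrak u(D)$ be the real span of the $\tilde\sigma_I$ of weight at most $j+1$. Two generalized Pauli matrices that do not commute act nontrivially on a common qubit. Therefore
\begin{equation}\label{eq:filtration}
[\mathfrak g_i,\mathfrak g_j]\subseteq\mathfrak g_{i+j}.
\end{equation}
Since $\dim\mathfrak g_1\le9N^2$, we have $\|X\|_\Pa\le3N\|X\|_2$ on $\mathfrak g_1$.

A Lipschitz curve is \emph{horizontal} if $\dot\gamma=X\gamma$ with $X(t)\in\mathfrak g_1$ almost everywhere. Its length is $\int\|X(t)\|_2\,\mathrm dt$, and $d_\infty$ is the infimum of such lengths. We have $d_q\le d_\infty$ and $d_q\le\sqrt q\,d_1$. Write
\[
\Len(x):=d_\infty(\Id,x),\qquad B_\infty(L):=\{x\mid\Len(x)<L\}.
\]
Right invariance gives $\Len(xy)\le\Len(x)+\Len(y)$ and $\Len(x^{-1})=\Len(x)$. Also $\Len(e^X)\le\|X\|_2$ for $X\in\mathfrak g_1$. In particular, $\Len\le\pi$ on $\mathcal Z$ and on two-qubit gates.

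The next lemma is taken from the proof of \cite[Lemma~3.1]{LZ}.

\begin{lemma}\label{lem:project}
If $q<\infty$ and $d_q(\Id,x)<L$, then $d_1(x,B_\infty(L))<L/\sqrt q$.
\end{lemma}

\begin{proof}
Take a curve $\dot\gamma=X\gamma$ from $\Id$ to $x$ of $g_q$-length less than $L$. Let $X'$ be the orthogonal projection of $X$ to $\mathfrak g_1$, and solve $\dot\eta=X'\eta$, $\eta(0)=\Id$. The endpoint of $\eta$ lies in $B_\infty(L)$. The curve $\eta^{-1}\gamma$ has bi-invariant speed $\|X-X'\|_2\le\|X\|_{g_q}/\sqrt q$.
\end{proof}

\subsection{The scale $\Lambda_N$}

Put $\rho_j:=M_j/M_{j-1}=3(N-j+1)/j$. Then $M_k=\prod_{j=1}^k\rho_j$ and $\Theta_k=\prod_{j=1}^k\rho_j^{\,j}$. For $1\le j\le2\sqrt N$,
\begin{equation}\label{eq:rho}
\sqrt N\le\frac{2N}j\le\rho_j\le\frac{3N}j,\qquad \sum_{i=0}^jM_i\le2M_j,\qquad \frac{\Theta_j}{\Theta_{j-1}}\ge N^{j/2}.
\end{equation}
Thus changing $k$ by a bounded amount changes $M_k$ only polynomially, but changes $\Theta_k$ by a power of $N^{k}$. This is why we can afford losses of size $N^{O(k)}$ in the accuracy of our approximations.

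\begin{lemma}\label{lem:scale}
We have
\[
\kappa=(2+o(1))\sqrt{N/\log_2N},\qquad \log_2M_\kappa=(1+o(1))\sqrt{N\log_2N}.
\]
\end{lemma}

\begin{proof}
For $k\le\sqrt N$, \eqref{eq:rho} shows that $\Theta_k$ is increasing and that
\[
\log_2\Theta_k=\frac{k^2}2\log_2\frac Nk+O(k^2+k\log N),\qquad \log_2M_k=k\log_2\frac Nk+O(k).
\]
If $k\sim t\sqrt{N/\log_2N}$ with $t>0$ fixed, these are asymptotic to $t^2N/4$ and $(t/2)\sqrt{N\log_2N}$. The threshold $\Theta_k=2^N$ corresponds to $t=2$.
\end{proof}

\subsection{Pauli rotations and product formulas}

A \emph{Pauli rotation} is a matrix $\exp(t\tilde\sigma_I)$ with $t\in\mathbb R$ and $I$ of any weight. Let $\mathcal R_m$ be the set of products of at most $m$ Pauli rotations. Each Pauli rotation is a product of $O(N)$ two-qubit gates, by the usual ladder of CNOT gates. Conversely, every two-qubit gate lies in $\mathcal R_{16}$, by the Cartan decomposition of $\U(4)$ and Euler angles \cite{KG}.

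\begin{lemma}\label{lem:suzuki}
For each integer $p\ge1$, put $\Upsilon=2\cdot5^{p-1}$. There are numbers $t_1,\dots,t_\Upsilon\in[-1,1]$ with the following property. If $Y_1,\dots,Y_r$ are matrices with $\sum_l\|Y_l\|_\op\le\beta\le1/\Upsilon$, then
\[
\Bigl\|\prod_{\nu=1}^\Upsilon\prod_le^{t_\nu Y_l}-e^{Y_1+\dots+Y_r}\Bigr\|_\op\le6(\Upsilon\beta)^{2p+1},
\]
where the inner product is taken in increasing order of $l$ for odd $\nu$, and in decreasing order for even $\nu$.
\end{lemma}

\begin{proof}
Take the coefficients of Suzuki's formula of order $2p$ \cite{Suzuki}. After replacing each $Y_l$ by $\zeta Y_l$, the difference is an entire function of $\zeta$ that vanishes to order $2p+1$ at $0$. Its norm is at most $2e$ for $|\zeta|\le1/(\Upsilon\beta)$. Apply the Schwarz lemma at $\zeta=1$.
\end{proof}

\section{Covering estimates for cliff balls}

We first approximate a short horizontal curve to very high accuracy. Corrections in $\mathfrak g_j$ involve about $M_j$ parameters, so we make them on only about $M_k/M_j$ subintervals.

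\begin{lemma}\label{lem:multiscale}
Let $1\le k\le\sqrt N$. Let $z$ be the endpoint of a horizontal curve $\dot\gamma=X\gamma$, $\gamma(0)=\Id$, defined on $[0,\frac1{100}]$ and satisfying $\|X(t)\|_\Pa\le1$. Then there is a product $y$ of at most $N^2M_k$ Pauli rotations such that
\[
\|yz^{-1}-\Id\|_\Pa\le4^kM_k/\Theta_k .
\]
\end{lemma}

\begin{proof}
Put $r_j=\lceil\rho_j\rceil\ge4$. Call $[0,\frac1{100}]$ the interval of level $k$. For $j=k,\dots,1$, divide each interval of level $j$ into $r_j$ equal intervals of level $j-1$. Put $R_j=r_{j+1}\cdots r_k$, with $R_k=1$. There are $R_j$ intervals of level $j$, each of length $1/(100R_j)$. By \eqref{eq:rho}, $\prod_{i\le k}(1+1/\rho_i)\le e^{k(k+1)/(4N)}\le2$, so
\begin{equation}\label{eq:Rj}
R_j\le2M_k/M_j .
\end{equation}

For an interval $J$ and $\zeta\in\mathbb C$, let $z_J(\zeta)$ be the propagator of $\dot\gamma=\zeta X\gamma$ across $J$. It is entire in $\zeta$, and $\|z_J(\zeta)^{\pm1}-\Id\|_\Pa\le e^{|\zeta||J|}-1$.

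Let $\mathcal G$ be the set of formal series $\exp(\sum_{n\ge1}\zeta^nY_n)$ with $Y_n\in\mathfrak g_n$. By \eqref{eq:filtration} and the Baker--Campbell--Hausdorff formula, $\mathcal G$ is a group. It contains the Taylor series of $z_J$, because the $n$-th term of the Magnus expansion \cite{Magnus} is an integral of real combinations of brackets of $n$ values of $X$. If an element of $\mathcal G$ has the form $\Id+\zeta^jY+O(\zeta^{j+1})$, then $Y\in\mathfrak g_j$.

Put $e_0=1/64$ and $e_j=4r_j^{1-j}e_{j-1}$, so that $e_j\le1/16$ for all $j$. For each interval $J$ of level $j$, we construct an entire function $y_J$ with Taylor series in $\mathcal G$ such that $F_J:=y_Jz_J^{-1}$ satisfies
\begin{equation}\label{eq:induction}
F_J(\zeta)=\Id+O(\zeta^{j+1}),\qquad \|F_J(\zeta)-\Id\|_\Pa\le e_j\quad\text{for }|\zeta|\le R_j .
\end{equation}
At level $0$, take $y_J=\Id$.

Let $J$ have level $j\ge1$ and consecutive subintervals $J_1,\dots,J_r$, where $r=r_j$. With $w_i=z_{J_r}\cdots z_{J_{i+1}}$, we have
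\[
Q:=y_{J_r}\cdots y_{J_1}z_J^{-1}=(w_rF_{J_r}w_r^{-1})\cdots(w_1F_{J_1}w_1^{-1}).
\]
Let $|\zeta|\le R_j=R_{j-1}/r$. The Schwarz lemma and \eqref{eq:induction} give $\|F_{J_i}-\Id\|_\Pa\le r^{-j}e_{j-1}$. Moreover $\|w_i^{\pm1}\|_\Pa\le e^{1/100}$. Hence
\[
\|Q-\Id\|_\Pa\le e^\beta-1,\qquad \beta:=\tfrac43r^{1-j}e_{j-1}\le\tfrac1{12}.
\]
Since $Q\in\mathcal G$ and $Q=\Id+O(\zeta^j)$, we can write $Q=\Id-\zeta^jY+O(\zeta^{j+1})$ with $Y=\sum_Ia_I\tilde\sigma_I\in\mathfrak g_j$. Cauchy's estimate gives $R_j^{\,j}\|Y\|_\Pa\le e^\beta-1$. Define
\[
y_J(\zeta):=\Bigl(\prod_I\exp(\zeta^ja_I\tilde\sigma_I)\Bigr)y_{J_r}(\zeta)\cdots y_{J_1}(\zeta),
\]
where the first product runs over the basis of $\mathfrak g_j$ in any order. Then $y_J\in\mathcal G$ and $F_J=\Id+O(\zeta^{j+1})$. For $|\zeta|\le R_j$,
\[
\|F_J-\Id\|_\Pa\le\exp(e^\beta-1+\beta)-1\le3\beta=e_j .
\]
This completes the induction.

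Let $y=y_J(1)$ for the interval $J$ of level $k$. The error is at most
\[
e_k\le4^k\prod_{j=1}^k\rho_j^{1-j}=4^kM_k/\Theta_k .
\]
Since $\dim\mathfrak g_j\le2M_{j+1}\le6NM_j$, \eqref{eq:Rj} shows that $y$ is a product of at most $12NkM_k\le N^2M_k$ Pauli rotations.
\end{proof}

A curve of length close to $4^N$ consists of about $4^N$ short pieces. The triangle inequality would require accuracy $4^{-N}$ on each piece. One additional random rotation per piece makes accuracy $2^{-N}$ essentially sufficient. We use the matrix Azuma inequality \cite[Theorem~7.1]{Tropp}, applied to Hermitian dilations. It states that if $\Delta_1,\dots,\Delta_n$ are $D\times D$ martingale differences with $\|\Delta_j\|_\op\le b$, then
\begin{equation}\label{eq:azuma}
\mathbb P\Bigl(\Bigl\|\sum_j\Delta_j\Bigr\|_\op\ge t\Bigr)\le2D\exp\Bigl(-\frac{t^2}{8nb^2}\Bigr).
\end{equation}

\begin{proposition}\label{prop:compile}
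Let $1\le L\le4^N$. Every $x\in B_\infty(L)$ is at operator-norm distance less than $1/N$ from a product of at most $N^{10}LM_\kappa$ Pauli rotations.
\end{proposition}

\begin{proof}
Put $n=\lceil300NL\rceil$. Parametrize a horizontal curve of length less than $L$ from $\Id$ to $x$ by $[0,n/100]$, with constant speed. Its speed is at most $1/(3N)$, so its control satisfies $\|X(t)\|_\Pa\le1$. Hence $x=z_n\cdots z_1$, where Lemma~\ref{lem:multiscale} applies to each $z_j$.

Apply that lemma with $k=\kappa+6$, and call the approximations $y_j$. By \eqref{eq:rho},
\[
\Theta_k\ge2^NN^{3\kappa},\qquad 2\cdot4^kM_k\le2(12N)^k\le N^{2\kappa}.
\]
The logarithmic series therefore gives $z_j=e^{Y_j}y_j$, with $Y_j\in\mathfrak u(D)$ and
\[
\|Y_j\|_\Pa\le\delta:=2^{-N}N^{-\kappa}.
\]
Note that $n\delta^2\le301N^{1-2\kappa}\le N^{-5}$.

Each $Y_j$ lies in the convex hull of the matrices $\pm\delta\tilde\sigma_I$. Choose independent random matrices $\xi_j$ of this form with $\E\xi_j=Y_j$, and put $\hat z_j=e^{\xi_j}y_j$. For skew-Hermitian $Y$ we have $\|e^Y-\Id-Y\|_\op\le\|Y\|_\op^2/2$. Thus
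\[
\|\E\hat z_j-z_j\|_\op\le\delta^2,\qquad \|\hat z_j-\E\hat z_j\|_\op\le2\delta .
\]
In particular, $\|\E\hat z_n\cdots\E\hat z_1-x\|_\op\le N^{-5}$. Next,
\[
\hat z_n\cdots\hat z_1-\E\hat z_n\cdots\E\hat z_1
=\sum_{j=1}^n(\E\hat z_n\cdots\E\hat z_{j+1})(\hat z_j-\E\hat z_j)(\hat z_{j-1}\cdots\hat z_1)
\]
is a sum of martingale differences of norm at most $2\delta$. By \eqref{eq:azuma}, its norm is at least $1/(2N)$ with probability at most $2D\exp(-N^3/128)<1$. So some realization of $\hat z_n\cdots\hat z_1$ is at distance less than $1/N$ from $x$. It uses at most
\[
n(N^2M_{\kappa+6}+1)\le602N^3(3N)^6LM_\kappa\le N^{10}LM_\kappa
\]
Pauli rotations.
\end{proof}

\begin{proposition}\label{prop:Omega}
Let $m_N=\lfloor4^N/N^4\rfloor$ and
\[
\Omega_N:=\bigl\{x\in\U(D)\mid d_1(x,\mathcal R_{m_N})\ge\pi/\sqrt3-1/N\bigr\}.
\]
Then $\mu(\Omega_N)\ge1-\exp(-4^N/N^3)$.
\end{proposition}

\begin{proof}
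Round the $m_N$ angles, taken in $[0,2\pi)$, down to multiples of $4^{-N}$. This moves a point of $\mathcal R_{m_N}$ by at most $N^{-4}$ in $d_1$. It leaves at most $(7\cdot16^N)^{m_N}\le\exp(3\cdot4^N/N^3)$ possible products. The balls of radius $\pi/\sqrt3-1/N+N^{-4}$ around them cover the complement of $\Omega_N$. By Lemma~\ref{lem:biinv}(2) with $t=1/(2N)$, each ball has measure at most $\exp(-4^N/(120N^2))$. The union bound finishes the proof.
\end{proof}

\section{Diameter upper bounds}

In this section we fix
\[
C_1=2400,\qquad s=2C_1+9,\qquad k=\kappa-s .
\]
By Lemma~\ref{lem:scale}, $k^2\log_2N=(4+o(1))N$. In particular, $k^2=o(N)$.

\subsection{A tree of Pauli matrices}

A \emph{letter} is a pair $(l,b)$ with $1\le l\le N-1$ and $b\in\{1,2,3\}$. It stands for $\sigma_b$ acting on qubit $l$. A \emph{word} is a set of letters on distinct qubits. In a rooted tree of depth $k$, the \emph{height} of a vertex is $k$ minus its distance from the root.

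\begin{lemma}\label{lem:tree}
There is a rooted tree of depth $k$, with all leaves at height $0$ and with edges labelled by letters, that has the following properties.
\begin{enumerate}
\item[(1)] The labels on the path from the root to a leaf $u$ form a word $S_u$ of size $k$, and different leaves have different words.
\item[(2)] The numbers $n_j$ of vertices of height $j$ satisfy
\[
n_0\ge\frac{M_k}{4(k+1)},\qquad \sum_{j=0}^kn_jM_j\le8(k+1)^2M_k .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Grow a random tree from the root. At a vertex of height $j\ge1$, consider all letters on qubits that do not occur on its path from the root. For each of them, independently with probability $1/j$, create a child by an edge with that label. Since $\prod_{i\le k}(1-(i-1)/N)\ge1/2$,
\[
\E n_j\le\prod_{i=j+1}^k\frac{3N}i\le\frac{2M_k}{M_j}.
\]

Fix a word $S$ of size $k$. Let $Z_j$ count the vertices of height $j$ whose paths use only letters of $S$. Each of these has a binomial number of children of the same kind, with parameters $j$ and $1/j$. This offspring distribution has mean $1$ and variance at most $1$. Hence $\E Z_j=1$ and $\E Z_{j-1}^2\le\E Z_j^2+1$. The Cauchy--Schwarz inequality gives $\mathbb P(Z_0>0)\ge1/(k+1)$.

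There are $(1-k/N)M_k\ge M_k/2$ words of size $k$. If $n_*$ is the number of them that occur at height $0$, then
\[
\E\Bigl[n_*-\frac1{8(k+1)^2}\sum_{j=0}^kn_jM_j\Bigr]\ge\frac{M_k}{2(k+1)}-\frac{M_k}{4(k+1)}=\frac{M_k}{4(k+1)}.
\]
Choose a tree for which the expression in brackets is at least this large. Since $n_*\le M_k$, the sum obeys the bound in (2). Keep one vertex of height $0$ for each of the $n_*$ words, together with its ancestors, and delete all other vertices.
\end{proof}

\subsection{Small rotations in a large subspace}

\begin{proposition}\label{prop:local}
There is a subspace $V\subseteq\mathfrak{su}(D)$ of dimension $d\ge N^{-s-2}M_\kappa$, and a continuous map
\[
W:\{A\in V\mid\|A\|_2\le4\cdot2^{-N}\sqrt d\}\longrightarrow\U(D),
\]
such that $\Len(W(A))\le N$ and $\|W(A)-e^A\|_\op\le2^{-10N}$ for all $A$ in its domain.
\end{proposition}

\begin{proof}
We traverse the tree of Lemma~\ref{lem:tree}, performing a fixed rotation along each edge and a variable rotation at each leaf. Linear conditions on the leaf angles cancel the unwanted first-order terms. Product formulas, applied at dyadic heights, remove the terms of higher order.

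\medskip\noindent\emph{Step 1: Parameters.}
Let $h_0=0$, let $h_1<\dots<h_{m-1}$ be the powers of two in $[8,k/2]$, and let $h_m=k$. Then $h_{i+1}\le8(h_i+1)$. For $0\le i<m$, put
\[
p_i=\Bigl\lceil\frac{30k}{h_i+1}\Bigr\rceil,\qquad \Upsilon_i=2\cdot5^{p_i-1},\qquad \Gamma_i=\Upsilon_i\Upsilon_{i+1}\cdots\Upsilon_{m-1}.
\]
Summing a geometric series gives $p_i+\dots+p_{m-1}\le180k/(h_i+1)$. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma_i\le e^{C_1k/h}\quad\text{for }1\le h\le h_{i+1},\qquad \Gamma_0\le e^{C_1k}\le N^{k/20}.
\end{equation}
For $1\le h\le k$, set
\[
\ell_h:=\frac12e^{-C_1k/h}\,\frac{M_{h-1}}{M_k},\qquad \theta:=\prod_{h=1}^k\sin2\ell_h .
\]
Using \eqref{eq:rho}, $\sin2\ell_h\ge\ell_h$ and $\sum_{h\le k}1/h\le\ln N$, we obtain
\begin{equation}\label{eq:ell}
\sin2\ell_h\le N^{-k/4}\quad\text{for }h\le k/2,\qquad \theta\ge N^{-(C_1+1)k}/\Theta_k .
\end{equation}

\medskip\noindent\emph{Step 2: The linear construction.}
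Write $\sigma_b^{(l)}$ for $\sigma_b$ acting on qubit $l$. To an edge $e$ with label $(l,b)$, joining heights $h$ and $h-1$, attach
\[
g_e:=\exp\bigl(-\sqrt{-1}\,\ell_h\,\sigma_b^{(l)}\sigma_1^{(N)}\bigr),\qquad \Len(g_e)\le\ell_h .
\]
For a word $S$, let $\tau_S$ be the generalized Pauli matrix that is given by $S$ on the first $N-1$ qubits, and whose last factor is $\sigma_3$ if $|S|$ is even and $\sigma_2$ if $|S|$ is odd. If the qubit $l$ does not occur in $S$, then $\tau_S$ anticommutes with $\sigma_b^{(l)}\sigma_1^{(N)}$. Hence
\begin{equation}\label{eq:edge}
g_e\tau_Sg_e^{-1}=(\cos2\ell_h)\,\tau_S\pm(\sin2\ell_h)\,\tau_{S\cup\{(l,b)\}} .
\end{equation}
If $u$ is a descendant of $v$, let $g_{vu}$ be the product of the $g_e$ along the path from $v$ to $u$, with $g_{vv}=\Id$. For a vector $a=(a_u)\in\mathbb R^{n_0}$ indexed by the leaves, define
\[
A_v(a):=\sum_{u\text{ leaf below }v}a_u\,g_{vu}\tau_\emptyset g_{vu}^{-1}.
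\]
If $v$ has height $h$, then \eqref{eq:edge} expands each $g_{vu}\tau_\emptyset g_{vu}^{-1}$ into $2^h$ terms $\tau_S$, one for each subset $S$ of the labels on the path. The coefficient of $\tau_S$ is, up to sign, a product of $|S|$ sines and $h-|S|$ cosines.

Let $K\subseteq\mathbb R^{n_0}$ be the subspace defined by the following conditions.
\begin{enumerate}
\item[(a)] For $1\le i<m$ and every $v$ of height $h_i$, the coefficient of $\tau_S$ in $A_v(a)$ vanishes whenever $|S|<h_i/2$.
\item[(b)] The coefficient of $\tau_S$ in $A_{\mathrm{root}}(a)$ vanishes whenever $|S|<k$.
\end{enumerate}
By \eqref{eq:rho} and Lemma~\ref{lem:tree}(2), the number of equations in (a) is at most
\[
\sum_{i=1}^{m-1}2n_{h_i}M_{h_i/2-1}\le16(k+1)^2M_k\sum_{i=1}^{m-1}N^{-(h_i+2)/4}\le32(k+1)^2N^{-5/2}M_k .
\]
The number in (b) is at most $2M_{k-1}\le kM_k/N$. Since $k^2=o(N)$, both are $o(M_k/k)$, and so $\dim K\ge M_k/N$.

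For $a\in K$, condition (b) gives $A_{\mathrm{root}}(a)=\theta\sum_u\pm a_u\tau_{S_u}$. The words $S_u$ are distinct, so
\begin{equation}\label{eq:isometry}
\|A_{\mathrm{root}}(a)\|_2=\theta\,\|a\|_{\ell^2}.
\end{equation}
Set $V=A_{\mathrm{root}}(K)$. Its dimension $d$ satisfies
\[
M_k\ge d\ge M_k/N\ge N^{-s-2}M_\kappa .
\]

Let $K_1=\{a\in K\mid\|a\|_{\ell^1}\le N^{-k}\}$. Every $A$ in the stated domain of $W$ equals $A_{\mathrm{root}}(a)$ for a unique $a\in K$, and this $a$ lies in $K_1$. Indeed, $4M_k\le N^{2k}$, and $\Theta_k\le N^{-(s-1)k/2}\Theta_{\kappa-1}<2^NN^{-(C_1+4)k}$. Thus \eqref{eq:ell} and \eqref{eq:isometry} give
\[
\|a\|_{\ell^1}\le\sqrt{M_k}\,\|a\|_{\ell^2}\le4M_k2^{-N}N^{(C_1+1)k}\Theta_k\le N^{-k}.
\]
Finally, condition (a) leaves at height $h_i$ only terms containing at least $h_i/2$ sines. By \eqref{eq:ell}, for $a\in K_1$ and $0\le i<m$,
\begin{equation}\label{eq:small}
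\sum_{v\text{ of height }h_i}\|A_v(a)\|_\op\le N^{-k}\,2^{h_i}N^{-kh_i/8}\le N^{-k(h_i+1)/10}.
\end{equation}

\medskip\noindent\emph{Step 3: The unitary construction and its error.}
We define $W_v(a)$ for $a\in K_1$ and for vertices $v$ of heights $h_0,\dots,h_m$. For a leaf, put $W_u(a)=\exp(a_u\tau_\emptyset)$. If $v$ has height $h_{i+1}$, list its descendants $u_1,\dots,u_r$ of height $h_i$ in depth-first order. Then
\[
A_v(a)=\sum_lg_{vu_l}A_{u_l}(a)g_{vu_l}^{-1}.
\]
With the coefficients and orderings of Lemma~\ref{lem:suzuki} for $p=p_i$, put
\begin{equation}\label{eq:W}
W_v(a):=\prod_{\nu=1}^{\Upsilon_i}\prod_lg_{vu_l}W_{u_l}(t_\nu a)g_{vu_l}^{-1}.
\end{equation}
This is well defined because $t_\nu K_1\subseteq K_1$, and it is continuous in $a$.

Let
\[
\varepsilon_i:=\sum_{v\text{ of height }h_i}\ \sup_{a\in K_1}\bigl\|W_v(a)-e^{A_v(a)}\bigr\|_\op ,
\]
so that $\varepsilon_0=0$. By \eqref{eq:Gamma} and \eqref{eq:small}, Lemma~\ref{lem:suzuki} applies to the decomposition of $A_v(a)$ with $\Upsilon_i\beta\le N^{-k(h_i+1)/20}$. Its error is at most $6N^{-3k^2}$, by the choice of $p_i$. Telescoping gives
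\[
\varepsilon_{i+1}\le\Upsilon_i\varepsilon_i+6n_{h_{i+1}}N^{-3k^2}.
\]
Consequently,
\[
\varepsilon_m\le6\Gamma_0\Bigl(\sum_jn_j\Bigr)N^{-3k^2}=2^{-(12+o(1))N}\le2^{-10N}.
\]

\medskip\noindent\emph{Step 4: Length.}
In an inner product of \eqref{eq:W}, the factors belonging to any one subtree are consecutive. After cancelling adjacent inverse factors, each edge $e$ below $v$ and above height $h_i$ contributes just one $g_e$ and one $g_e^{-1}$. There are $n_{h-1}$ edges joining heights $h$ and $h-1$. Therefore the numbers
\[
L_i:=\sup_{a\in K_1}\sum_{v\text{ of height }h_i}\Len(W_v(a))
\]
satisfy $L_0\le N^{-k}$ and
\[
L_{i+1}\le\Upsilon_i\Bigl(L_i+2\sum_{h_i<h\le h_{i+1}}n_{h-1}\ell_h\Bigr).
\]
By \eqref{eq:Gamma}, the definition of $\ell_h$, and Lemma~\ref{lem:tree}(2),
\[
L_m\le\Gamma_0N^{-k}+\sum_{h=1}^k\frac{n_{h-1}M_{h-1}}{M_k}\le1+8(k+1)^2\le N .
\]
The map $W(A_{\mathrm{root}}(a)):=W_{\mathrm{root}}(a)$ has all the required properties.
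\end{proof}

\subsection{From small rotations to the whole group}

The Clifford group is the normalizer of the group generated by the $\tilde\sigma_I$. It is finite modulo phases, and it permutes the $\tilde\sigma_I$ with $I\ne0$ transitively, up to sign. Each of its elements $c$ is, up to a phase, a product of $O(N^2)$ two-qubit gates \cite{AG}. Hence $\Len(c)=O(N^2)$.

\begin{proposition}\label{prop:upper}
We have $\diam(\U(D),d_\infty)\le N^{s+7}\Lambda_N$.
\end{proposition}

\begin{proof}
Take $V$, $d$ and $W$ from Proposition~\ref{prop:local}, and put
\[
\alpha=\frac d{4^N-1},\qquad T=\Bigl\lceil\frac{20N}\alpha\Bigr\rceil\le\frac{21N4^N}d .
\]
For a Clifford element $c$, let $\Pi_c$ be the orthogonal projection of $\mathfrak{su}(D)$ onto $cVc^{-1}$. For $A\in cVc^{-1}$ with $\|A\|_2\le4\cdot2^{-N}\sqrt d$, put $W_c(A)=cW(c^{-1}Ac)c^{-1}$. Then
\begin{equation}\label{eq:Wc}
\Len(W_c(A))\le N^3,\qquad \|W_c(A)-e^A\|_\op\le2^{-10N}.
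\end{equation}
The average of $\Pi_c$ over $c$ commutes with conjugation by each $\tilde\sigma_I$, so it is diagonal in the Pauli basis. By transitivity it is scalar. Taking traces gives
\begin{equation}\label{eq:average}
\E_c\Pi_c=\alpha\cdot\mathrm{id}.
\end{equation}

\medskip\noindent\emph{Step 1: Approximation.}
Let $x\in\U(D)$, and write $x=\omega e^H$ as in Lemma~\ref{lem:biinv}(1). By \eqref{eq:average}, some $c$ satisfies $\|\Pi_cH\|_2\ge\sqrt\alpha\|H\|_2$. Let $A$ be the nonnegative multiple of $\Pi_cH$ of norm $\sqrt\alpha\|H\|_2$. It lies in the domain of $W_c$, and $\|H-A\|_2^2\le(1-\alpha)\|H\|_2^2$. By \eqref{eq:compare} and \eqref{eq:Wc},
\[
d_1(W_c(A)^{-1}x,\mathcal Z)\le d_1(e^H,W_c(A))\le\Bigl(1-\frac\alpha2\Bigr)d_1(x,\mathcal Z)+2\cdot2^{-10N}.
\]
Repeating this $T$ times, we obtain $x=x'x''$ with $\Len(x')\le TN^3$ and
\begin{equation}\label{eq:residual}
d_1(x'',\mathcal Z)\le2e^{-10N}+\frac4\alpha\,2^{-10N}\le2^{-7N}.
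\end{equation}

\medskip\noindent\emph{Step 2: Exact correction.}
For a linear operator $Q$ on $\mathfrak{su}(D)$, \eqref{eq:average} gives
\[
\E_c\|(\mathrm{id}-\Pi_c)Q\|_{\mathrm{HS}}^2=(1-\alpha)\|Q\|_{\mathrm{HS}}^2,
\]
where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. We can therefore choose $c_1,\dots,c_T$ so that the operators $Q_0=\mathrm{id}$ and $Q_t=(\mathrm{id}-\Pi_{c_t})Q_{t-1}$ satisfy $\|Q_T\|_{\mathrm{HS}}^2\le4^Ne^{-20N}\le1/16$. Put $A_t(X)=\Pi_{c_t}Q_{t-1}X$. Then
\[
\sum_{t=1}^TA_t(X)=X-Q_TX,\qquad \sum_{t=1}^T\|A_t(X)\|_2^2\le\|X\|_2^2 .
\]

Let $r=2^{-6N}$. On the ball $\mathcal B=\{X\in\mathfrak{su}(D)\mid\|X\|_2\le r\}$, define the continuous map
\[
F(X):=W_{c_1}(A_1(X))\cdots W_{c_T}(A_T(X)).
\]
It satisfies $\Len(F(X))\le TN^3$. We have $\sum_t\|A_t(X)\|_\op\le\beta:=\sqrt{DT}\,r$, and both $\beta^2$ and $T2^{-10N}$ are $o(r)$. Using \eqref{eq:Wc} and expanding the exponentials, we get, uniformly on $\mathcal B$,
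\[
\|F(X)-\Id-(X-Q_TX)\|_\op=o(r),\qquad \|F(X)-\Id\|_\op\le2\beta .
\]
The principal logarithm of $F(X)$ is therefore continuous on $\mathcal B$, and it differs from $F(X)-\Id$ by $O(\beta^2)=o(r)$. Let $\Phi(X)\in\mathfrak{su}(D)$ be its traceless part. Then
\[
\|\Phi(X)-X\|_2\le r/4+o(r)\le r/2 .
\]

By \eqref{eq:residual} and Lemma~\ref{lem:biinv}(1), we have $x''\in\mathcal Ze^{H}$ for some $H\in\mathfrak{su}(D)$ with $\|H\|_2\le r/2$. The map $X\mapsto H+X-\Phi(X)$ sends $\mathcal B$ into itself. Brouwer's theorem provides a fixed point $X$. There $\Phi(X)=H$, so $x''\in\mathcal ZF(X)$. Altogether,
\[
\Len(x)\le2TN^3+\pi\le N^54^N/d\le N^{s+7}\Lambda_N .
\]
By right invariance, the same bound holds for the diameter.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the upper bound in \eqref{eq:main}. Proposition~\ref{prop:upper} and $d_q\le d_\infty$ give $\diam(\U(D),d_q)\le N^{s+7}\Lambda_N$. For finite $q$, write $x=\omega e^H$ as in Lemma~\ref{lem:biinv}(1). Then
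\[
d_q(\Id,x)\le\Len(\omega)+\sqrt q\,\|H\|_2\le\pi+\frac\pi{\sqrt3}\sqrt q .
\]

For the lower bound, take $\Omega_N$ from Proposition~\ref{prop:Omega} and put $L_*=N^{-14}\Lambda_N$. Then $1\le L_*\le4^N$ and $N^{10}L_*M_\kappa=4^N/N^4$. By Proposition~\ref{prop:compile} and \eqref{eq:compare}, every point of $B_\infty(L_*)$ is within $d_1$-distance $2/N$ of $\mathcal R_{m_N}$. Hence
\begin{equation}\label{eq:far}
d_1(x,B_\infty(L_*))\ge\frac\pi{\sqrt3}-\frac3N\qquad\text{for all }x\in\Omega_N .
\end{equation}
In particular $d_\infty(\Id,x)\ge L_*$ on $\Omega_N$.

Now let $q<\infty$, and put $L=\min\{(\pi/\sqrt3-3/N)\sqrt q,\,L_*\}$. If some $x\in\Omega_N$ had $d_q(\Id,x)<L$, Lemma~\ref{lem:project} would give
\[
d_1(x,B_\infty(L_*))<\frac L{\sqrt q}\le\frac\pi{\sqrt3}-\frac3N ,
\]
contrary to \eqref{eq:far}. This proves \eqref{eq:main}. Statements (1) and (2) follow from \eqref{eq:main} and Lemma~\ref{lem:scale}.
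\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gates}]
Let $x\in\U(D)$ and $L=1+\Len(x)$. By Proposition~\ref{prop:upper} and Lemma~\ref{lem:scale}, $L\le4^N$. Apply Proposition~\ref{prop:compile}, and write each Pauli rotation as a product of $O(N)$ gates. This gives
\[
G(x,\epsilon)\le G(x,1/N)=O(N^{11}LM_\kappa),
\]
which is the upper bound.

Now let $x\in\Omega_N$. A product of at most $m_N/16$ two-qubit gates lies in $\mathcal R_{m_N}$. If such a product were at operator-norm distance less than $1$ from $x$, then \eqref{eq:compare} would give $d_1(x,\mathcal R_{m_N})<\pi/2<\pi/\sqrt3-1/N$. This contradicts the definition of $\Omega_N$. Hence $G(x,\epsilon)>m_N/16$. On the other hand, $1+\Len(x)\le2N^{s+7}4^N/M_\kappa$ by Proposition~\ref{prop:upper}. The ratio is therefore at least $N^{-s-12}M_\kappa$.
\end{proof}

\end{document}
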